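# A short proof of the five-region theorem for two-unicast linear deterministic networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Kamath and Tse showed that the capacity region of a layered two-unicast binary linear deterministic network with unit channel strengths is one of five polygons, and gave graph conditions that decide which. We give a short, self-contained proof of the whole theorem, including these conditions. The main tools are an elementary fact about spaces of rank-one matrices and a single two-slot code, which is analysed with the Frobenius map.

## 1. Introduction

### Previous results

Wang and Shroff [9] characterised the wired two-unicast networks that support the rate pair $(1,1)$. Simpler conditions were given by Shenvi and Dey [6] and by Cai, Letaief, Fan and Feng [2].

The linear deterministic model of Avestimehr, Diggavi and Tse [1] adds broadcast and superposition. For layered binary networks with unit channel strengths, Wang, Kamath and Tse [8] determined the entire capacity region. Shomorony and Avestimehr [7] independently found the same five polygons as degrees-of-freedom regions of Gaussian networks. Their result concerns generic real channel gains and does not cover the binary model.

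The only proof of the binary theorem that I know is the original one. Its converse is short. Its achievability part rests on fourteen lemmas and four claims, several with nested case analyses, and on a quoted multiple-access capacity theorem.

### What is new

The theorem is that of [8]. The contribution is a simpler achievability proof, with three main changes.

1. **One two-slot code replaces six.** Proposition 9 combines a code that protects user 1 with a code that protects user 2, and lets one relay remember one symbol. If this fails both before and after squaring the coefficients of the first code, the trapezoid condition follows.
2. **The long analysis of a second induced graph disappears.** In [8] this analysis settles the last case of $(1,1)$-achievability. We first show that two parents of a critical node have different children. These two nodes then cancel the remaining interference (Proposition 8, Step 2).
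3. **One fact about rank-one matrices** (Lemma 2) replaces the determinant expansions, the submodularity arguments and the quoted capacity theorem.

From [8] we keep the definitions, the choice of nodes at which interference is first neutralised, and the converse, which follows ideas of El Gamal and Costa [3]. We prove everything we use, apart from standard linear algebra and entropy inequalities.

Treating coding coefficients as variables goes back to Koetter and Médard [5]. Two-mode schemes with a buffering relay appear in [7]. Switching between one-sided end-to-end channels appears in [4].

## 2. The theorem

### Model

A network $G$ has layers $L_0=\{s_1,s_2\},L_1,\dots,L_m=\{d_1,d_2\}$, and each edge goes from one layer to the next. Every node is reachable from a source and reaches a destination, and $s_i$ reaches $d_i$. Write $\operatorname{par}(x)$ for the set of parents of $x$, and $V_i$ for the set of nodes reachable from $s_i$. Each node reaches itself and counts as its own ancestor.

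In a code of length $n$, node $x$ transmits $X_x\in\mathbb F_2^n$, and a non-source node receives
$$Y_x=\sum_{u\in\operatorname{par}(x)}X_u .$$
Source $s_i$ transmits a function of its message $W_i$. The messages are independent and uniform. Each relay transmits a function of its received block; pipelining makes such a code causal. Destination $d_i$ must decode $W_i$ with vanishing error probability. The capacity region is the closure of the set of achievable rate pairs.

### Clones, rank and roots

Two non-source nodes are *clones* if they have the same parents. A source is a clone only of itself.

For a nonempty $S\subseteq L_k$ and $j\le k$, let $S^j$ be the set of ancestors of $S$ in $L_j$. We say that $S$ has *rank 1* if some $S^j$ consists of mutual clones, and *rank 2* otherwise. In the first case, take the least such $j$ and call any $y\in S^j$ a *root* of $S$. Minimality of $j$ gives two facts.

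* **(R1)** If $y$ is not a source, then $\operatorname{par}(y)=S^{j-1}$ has rank 2. In particular $y\in V_1\cap V_2$.
* **(R2)** Every ancestor $x$ of $S$ in a layer $\ge j$ also has root $y$, up to clones. Indeed $\{x\}^j\subseteq S^j$, and $\{x\}^i=S^i$ for $i<j$.

The *critical node* $v_i$ is a root of $d_i$, and $k_i$ is the index of its layer. Thus $k_1=0$ exactly when $s_2$ does not reach $d_1$.

Let $y$ be a non-source node.

* It *covers* $d_i$ if all ancestors of $d_i$ in its layer are clones of $y$.
* It *blocks* user $i$ if every node $x$ of its layer that lies on an $s_i$–$d_i$ path satisfies $\operatorname{par}(x)\cap V_i=\operatorname{par}(y)\cap V_i$.
* It is *omniscient* if it covers $d_1$ and blocks user 2, or covers $d_2$ and blocks user 1.

### The conditions

Suppose that $G$ has no omniscient node and $k_1>0$. Put
$$U=\operatorname{par}(v_1),\qquad J=U\cap V_2\ne\emptyset .$$
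If $J$ has rank 1, let $w$ be a root of $J$, and fix any *pivot* $p\in J$. Form a network $G'$ by replacing $\operatorname{par}(x)$ with the symmetric difference $\operatorname{par}(x)\,\triangle\,J$ for every child $x$ of $p$, and then deleting the nodes that no source reaches. The two networks agree before layer $k_1$, and $p$ has no children in $G'$.

* **(R3)** In $G'$, each $s_i$ reaches $d_i$, and $s_2$ does not reach $d_1$.

Indeed, the clones of $v_1$ now have parent set $U\setminus J$, which avoids $V_2$ and is nonempty by (R1). Also, $v_1$ does not block user 2, so some ancestor $x\in L_{k_1}$ of $d_2$ has $\operatorname{par}(x)\cap V_2\notin\{\emptyset,J\}$. In $G'$ this node still has a parent in $V_2$.

Consider the conditions

* **(C1)** $0<k_1\le k_2$;
* **(C2)** $J$ has rank 1;
* **(C3)** the root of $d_2$ in $G'$ is omniscient in $G'$.

Condition $T_{12}$ says that (C1)–(C3) hold and $w=s_2$. Condition $P_{12}$ says that (C1)–(C3) hold, $w\ne s_2$, and $w$ blocks user 2 in $G$. Exchanging the users defines $T_{21}$ and $P_{21}$. These are the conditions of [8]; the Appendix translates the terminology.

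**Theorem** (Wang–Kamath–Tse). *The capacity region is the set of $(R_1,R_2)\in[0,1]^2$ satisfying the constraint below. Rows 2–5 assume that no node is omniscient, and hold for any choice of pivots.*

| | Network | Constraint |
|---|---|---|
| 1 | some node is omniscient | $R_1+R_2\le1$ |
| 2 | $T_{12}$ | $2R_1+R_2\le2$ |
| 3 | $T_{21}$ | $R_1+2R_2\le2$ |
| 4 | $P_{12}$ or $P_{21}$, but neither $T_{12}$ nor $T_{21}$ | $R_1+R_2\le3/2$ |
| 5 | none of $T_{12},T_{21},P_{12},P_{21}$ | none |

## 3. Outer bounds

**Proposition 1.** *An omniscient node forces $R_1+R_2\le1$. Condition $T_{12}$ forces $2R_1+R_2\le2$. Condition $P_{12}$ forces $R_1+R_2\le3/2$.*

*Proof.* The following facts, and their mirror images, hold for every code, reliable or not. If $y$ covers $d_1$, then $Y_y$ determines $Y_{d_1}$. If $y$ blocks user 2, then $(Y_y,W_1)$ determines $Y_{d_2}$, because for each ancestor $x$ of $d_2$ in the layer of $y$, either $Y_x$ or $Y_x-Y_y$ is a function of $W_1$.

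For an omniscient $y$ and a reliable code, Fano's inequality therefore gives $H(W_1,W_2\mid Y_y)=o(n)$. This proves the first bound.

Now assume (C1)–(C3), and put $Z=\sum_{u\in J}X_u$. The nodes deleted in forming $G'$ receive only functions of $Z$. For a non-source node $x$ of $G'$, let $Y'_x$ be the sum of the transmissions of its parents in $G'$. Then $Y_x-Y'_x$ is a function of $Z$. So, given $Z=z$, the signals are those of a code on $G'$ that depends only on $z$. Applying the facts above to the omniscient node $y$ of $G'$ gives $H(W_1,W_2\mid Y'_y,Z)=o(n)$. Hence
$$n(R_1+R_2)\le n+H(Z)+o(n).$$
Since $v_1$ covers $d_1$ and $Y_{v_1}-Z$ is a function of $W_1$,
$$n\ge I(W_1;Y_{v_1})+H(Y_{v_1}\mid W_1)\ge nR_1+H(Z\mid W_1)-o(n).$$
Together these give
$$n(2R_1+R_2)\le 2n+I(W_1;Z)+o(n).\tag{1}$$
If $w=s_2$, then $I(W_1;Z)=0$, which proves the second bound. If instead $w$ blocks user 2, then, since $Y_w$ determines $Z$,
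$$n\ge I(W_1;Y_w)+H(Y_w\mid W_1)\ge I(W_1;Z)+nR_2-o(n).$$
With (1), this gives $2R_1+2R_2\le3$. ∎

## 4. Scalar codes

This section does not use the assumption that every node reaches a destination, so it also applies to $G'$.

Let $F$ be the algebraic closure of $\mathbb F_2$. Each scheme below uses finitely many scalars from $F$. They lie in some $\mathbb F_{2^q}$, and $q$ uses of the binary network simulate one use over that field.

A *scalar code* assigns a gain $\alpha_u\in F$ to each transmitting node. The sources hold symbols $A$ and $B$. Each node sends its gain times what it holds or receives. Thus $x$ receives $a_xA+b_xB$, where the row vectors $r_x=(a_x,b_x)$ satisfy
$$r_{s_1}=(1,0),\qquad r_{s_2}=(0,1),\qquad r_x=\sum_{u\in\operatorname{par}(x)}\alpha_ur_u .$$
The code is *diagonal* if $b_{d_1}=a_{d_2}=0$ and $a_{d_1}b_{d_2}\ne0$. A diagonal code achieves $(1,1)$.

If $u$ adds $\sigma$ to its transmission, the reception of $d_i$ changes by $t_i(u)\sigma$. Here $t_i(u)$ is the sum, over all paths from $u$ to $d_i$, of the product of the gains at the interior nodes. Since $v_1$ covers $d_1$ when $k_1>0$,
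$$t_1(u)\text{ has the same value }t\text{ for all }u\in\operatorname{par}(v_1),\quad\text{and}\quad r_{d_1}=t\,r_{v_1}.\tag{2}$$

We choose gains in stages, each time from a vector space over $F$. A *generic* choice is one that avoids the zeros of the finitely many nonzero polynomials on that space that occur in the argument. Such a choice exists because $F$ is infinite. Distinct paths contribute distinct monomials, which gives the following.

* **(G)** If the gains before layer $j$ are fixed and $a_x\ne0$ for some $x\in L_j$, then generic remaining gains give $a_z\ne0$ at every descendant $z$ of $x$. The same holds for $b$.

In particular, in a generic code $a_x\neq0$ exactly on $V_1$, and $b_x\ne0$ exactly on $V_2$.

The next fact is classical.

**Lemma 2.** *In a vector space of matrices of rank at most 1, either all rows of all the matrices lie on one line through the origin, or all columns do.*

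*Proof.* Two rank-one matrices with different row spaces and different column spaces have a sum of rank 2. So if two nonzero members have different column spaces, they share a row space. Any other nonzero member differs in column space from one of the two, and so has that row space too. ∎

**Lemma 3.** *Let $S\subseteq L_k$ have rank 2, and let $j\le k$. Suppose the gains before layer $j$ are fixed so that the vectors $r_u$, $u\in S^j$, are nonzero and span $F^2$. Then generic remaining gains make the vectors $r_x$, $x\in S$, span $F^2$.*

*Proof.* By (G) and induction it suffices to treat $k=j+1$. For $u\in S^j$, let $h_u\in\{0,1\}^S$ be the column that indicates the children of $u$ in $S$. It is nonzero. The matrix with rows $r_x$, $x\in S$, is $\sum_u\alpha_uh_ur_u$. The $r_u$ are not all parallel. Neither are the $h_u$, since $S$ does not consist of clones. By Lemma 2, some choice of gains gives rank 2, and hence a generic choice does. ∎

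If $S$ has rank 1, then in every scalar code its vectors are multiples of the vector of its root. Combining this with Lemma 3 for $j=0$, we see that **under generic gains, the rank of $S$ is the dimension spanned by its vectors.**

**Lemma 4 (neutralising at $y$).** *Let $y\in L_j$, $j\ge1$, not block user 2. Suppose the gains before layer $j-1$ are fixed so that the vectors of $\operatorname{par}(y)$ span $F^2$, and $b_u\ne0$ for all $u\in L_{j-1}\cap V_2$. Choose the gains of layer $j-1$ generically in the hyperplane $b_y=0$, and the later gains generically. Then $a_y\ne0$ and $b_{d_2}\ne0$.*

*Proof.* Regard the coefficients in layer $j$ as linear forms in the gains of layer $j-1$. By the spanning hypothesis, $a_y$ and $b_y$ are linearly independent. Since $y$ does not block user 2, some ancestor $x\in L_j$ of $d_2$ has $\emptyset\ne\operatorname{par}(x)\cap V_2\ne\operatorname{par}(y)\cap V_2$. These two sets are the supports of the forms $b_x$ and $b_y$, so $b_x$ is not a multiple of $b_y$. Thus $a_yb_x\ne0$ at a generic point of the hyperplane. Apply (G). ∎

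By (R1), the hypotheses on the earlier gains hold whenever $y$ is a root and those gains are generic.

**Lemma 5.** *Let $j<k_2$, and suppose $v_2$ does not block user 1. Suppose the gains before layer $j$ are fixed so that, in layer $j$:*

* *(a) $a_x\ne0$ for all $x\in V_1$;*
* *(b) $b_x=0$ for all ancestors $x$ of $d_1$;*
* *(c) the vectors of the ancestors of $d_2$ are nonzero and span $F^2$.*

*Then these gains extend to a diagonal code.*

*Proof.* Use generic gains in layers $j,\dots,k_2-2$. By (R1) and Lemma 3, the vectors of $\operatorname{par}(v_2)$ span $F^2$. By (G), $a_u\ne0$ on $L_{k_2-1}\cap V_1$. Apply Lemma 4 at $v_2$, with the users exchanged. This gives $a_{d_1}\ne0$ and $a_{v_2}=0\ne b_{v_2}$, hence $a_{d_2}=0\ne b_{d_2}$. Finally, $b_{d_1}=0$ by (b). ∎

**Corollary 6.** *If $k_1=0$ and $v_2$ is not omniscient, there is a diagonal code. Its gains are generic, apart from one linear constraint in layer $k_2-1$ when $k_2>0$.*

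*Proof.* If $k_2=0$, a generic code is diagonal. Otherwise apply Lemma 5 with $j=0$. ∎

## 5. The point (1, 1)

Throughout Sections 5 and 6, $G$ has no omniscient node.

**Lemma 7.** *If (C1) and (C2) hold but (C3) fails, then $G$ has a diagonal code.*

*Proof.* By (R3), Corollary 6 gives a diagonal code on $G'$. The same gains give the same receptions in $G$ provided that
$$\sum_{u\in J}\alpha_ur_u=0 .$$
The vectors in this sum are parallel. So unless they all vanish, we can enforce the equation by resetting the gain of any one $u\in J$ with $r_u\ne0$. The code on $G'$ stays diagonal if $u$ reaches no destination in $G'$. By (R3), no node of $J$ reaches $d_1$ there. So we are done unless some $z\in J$ reaches $d_2$ in $G'$.

In that case we use the pivot $p$, which has no children in $G'$. We must check that $r_p\ne0$. Let $y$ be the root of $d_2$ in $G'$. If $y$ lies in a layer $\ge k_1$, all gains before the layer of $p$ are generic, so $r_p\ne0$. Otherwise (R2) shows that both $y$ and $w$ are roots of $z$, up to clones. Then $r_w=r_y\ne0$, the gains from that layer on are generic, and (G) gives $r_p\ne0$. ∎

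**Proposition 8.** *Suppose $G$ has no diagonal code. Then, after possibly exchanging the users, $T_{12}$ or $P_{12}$ holds and $T_{21}$ fails.*

*Proof.* By Corollary 6 and symmetry, we may assume $0<k_1\le k_2$. Put $k=k_1$. Call $U=\operatorname{par}(v_1)$ *split* if its nodes do not all have the same children.

**Step 1. After possibly exchanging the users, $J$ has rank 1, $U$ is split, and $T_{21}$ fails.**

Fix generic gains before layer $k-1$. Regard the coefficients in layer $k$ as linear forms in the gains of layer $k-1$.

*Case $k_1=k_2$.* One of the forms $a_{v_1},b_{v_2}$ vanishes on the subspace $b_{v_1}=a_{v_2}=0$. Otherwise a generic point of this subspace would extend to a diagonal code. By symmetry, assume that
$$b_{v_2}=\lambda a_{v_2}+\mu b_{v_1}.$$
Here $\mu\ne0$, because $\operatorname{par}(v_2)$ has rank 2. Also $\lambda\ne0$, since otherwise $b_{v_1}$ and $b_{v_2}$ would have the same support and $v_1$ would block user 2. Compare the coefficients of $\alpha_u$:

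* For $u\in U\setminus\operatorname{par}(v_2)$ we get $b_u=0$. So $J\subseteq U\cap\operatorname{par}(v_2)$.
* For $u\in U\cap\operatorname{par}(v_2)$ we get $\lambda a_u=(1-\mu)b_u$. So this set has rank 1, and hence so does $J$.

As $U$ has rank 2, the node $v_2$ is a child of some but not all nodes of $U$. So $U$ is split. Finally, $\lambda a_{v_2}=b_{v_2}-\mu b_{v_1}$ shows that $\operatorname{par}(v_2)\cap V_1\subseteq V_2$. This set therefore does not have root $s_1$, and $T_{21}$ fails.

*Case $k_1<k_2$.* Here $T_{21}$ fails trivially. Suppose for a contradiction that $J$ has rank 2 or $U$ is not split. Let $E$ be the hyperplane $b_{v_1}=0$. We claim:

> $(*)$ Let $f$ be either $a_x+\mu b_x$ with $x\in L_k$, or $\sum_{x\in L_k}c_xr_x$, where $\mu,c_x\in F$. If $f$ vanishes on $E$, it vanishes identically.

Otherwise $f=b_{v_1}\theta$ for a nonzero scalar or row vector $\theta$. Comparing the coefficients of $\alpha_u$ for $u\in U$ gives, respectively,
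$$e_u(a_u+\mu b_u)=b_u\theta\qquad\text{or}\qquad e_ur_u=b_u\theta .$$
In the first equation, $e_u\in\{0,1\}$ records whether $x$ is a child of $u$. In the second, $e_u$ is the sum of $c_x$ over the children of $u$. In both cases $e_u\ne0$ on $J$, and the vectors $r_u$, $u\in J$, are parallel. So $J$ has rank 1, and $U\setminus J\neq\emptyset$ by (R1). On $U\setminus J$ we have $b_u=0\ne a_u$, which forces $e_u=0$. Thus $U$ is also split, contrary to our supposition. This proves $(*)$.

We now check the hypotheses of Lemma 5, with $j=k$, at a generic point of $E$. Condition (b) defines $E$. Condition (a) and the nonvanishing in (c) follow from $(*)$.

It remains to consider the matrix $M$ whose rows are the vectors $r_x$ of the ancestors of $d_2$ in $L_k$. Suppose $M$ has rank at most 1 throughout $E$. Lemma 2 leaves two possibilities.

* All rows are multiples of a fixed vector. By Lemma 4 at $v_1$, the second column of $M$ does not vanish on $E$, so we may take this vector to be $(-\mu,1)$. Then $a_x+\mu b_x=0$ on $E$ for every row $x$.
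* All columns are multiples of a fixed nonzero vector $(c_x)$. Then $c_yr_x-c_xr_y=0$ on $E$ for all rows $x,y$.

By $(*)$, these relations hold identically, so $M$ has rank at most 1 for all gains of layer $k-1$. But $k<k_2$, so the ancestors of $d_2$ in $L_k$ form a set of rank 2, and this is impossible. Hence (c) holds. Lemma 5 now gives a diagonal code, a contradiction.

**Step 2. $T_{12}$ or $P_{12}$ holds.**

We have (C1) and (C2), and Lemma 7 gives (C3). It remains to exclude the possibility that $w\ne s_2$ and $w$ does not block user 2.

In that situation, start afresh with generic gains and neutralise at $w$ by Lemma 4. Then $b_{d_2}\ne0$, and every node of $U$ receives a nonzero multiple of $A$. For nodes of $J$, this holds because $w$ is the root of $J$ and $a_w\neq0=b_w$. For nodes of $U\setminus J$, it holds because their ancestors lie outside $V_2$, where no gain is constrained. In particular $b_{d_1}=0$.

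Since $U$ is split, some $u\in U$ has a child $x$ that is not a child of some other $u'\in U$. This $x$ is not a clone of $v_1$. So it does not reach $d_1$, and must reach $d_2$. A path through $x$ contributes a monomial to $t_2(u)$ that is absent from $t_2(u')$. The gains from layer $k$ on are generic, so by (2),
$$t_1(u)=t_1(u')\ne0,\qquad t_2(u)\ne t_2(u').$$
Thus the vectors $(t_1(u),t_2(u))$ and $(t_1(u'),t_2(u'))$ are linearly independent.

Resetting $\alpha_u$ and $\alpha_{u'}$ adds arbitrary multiples of $A$ to the transmissions of $u$ and $u'$. We can therefore make $(a_{d_1},a_{d_2})=(1,0)$ without changing $b_{d_1}$ or $b_{d_2}$. The resulting code is diagonal, a contradiction. ∎

## 6. The point (1, 1/2)

**Proposition 9.** *If $(1,\tfrac12)$ is not achievable, then $T_{12}$ holds.*

*Proof.* There is no diagonal code, so $k_1,k_2>0$ by Corollary 6. We assume nothing about their order.

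Let $\alpha$ be the code obtained by neutralising at $v_1$ (Lemma 4), with generic earlier gains. Let $\alpha'$ be the corresponding code for $v_2$, with the users exchanged. Neither is diagonal. Rescale the source gains in $\alpha$, and let the destinations rescale their receptions under $\alpha'$, so that the receptions are as follows, with $c,c'\ne0$:

| | at $d_1$ | at $d_2$ |
|---|---|---|
| $\alpha$ | $cA$ | $A+B$ |
| $\alpha'$ | $c'A+B$ | $B$ |

Fix any $x\in J$. Under $\alpha$ we have $b_x\ne0$; put $\rho=a_x/b_x$. The gains before $x$ are generic up to the rescaling, so $\rho=0$ only if $x\notin V_1$. Under $\alpha'$, let $\tau_i$ be the coefficient $t_i(x)$, including the rescaling at $d_i$. By (2), $\tau_1\ne0$.

We send $A_1,A_2$ and $B$ in two slots.

*Slot 1.* Run $\alpha$ on the inputs $(A_1,B)$. Then $d_1$ learns $A_1$, the node $d_2$ learns $A_1+B$, and $x$ learns $\sigma=\rho A_1+B$.

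*Slot 2.* Run $\alpha'$ on the inputs $(A_2,-\tau_1B)$, and let $x$ add $\sigma$ to its transmission. The receptions are
$$d_1:\ \ c'A_2+\tau_1\rho A_1,\qquad\qquad d_2:\ \ \tau_2\rho\,(A_1+B)+\bigl(\tau_2(1-\rho)-\tau_1\bigr)B .$$
So $d_1$ decodes both of its symbols. Since $(1,\frac12)$ is not achievable, $d_2$ must fail to decode $B$. Hence
$$\tau_2(1-\rho)=\tau_1 .$$

Now square every gain of $\alpha$, leaving $\alpha'$ unchanged. Squaring is an automorphism of $F$, and all reception coefficients are polynomials over $\mathbb F_2$ in the gains. So the new code has the same form, with $c^2$ and $\rho^2$ in place of $c$ and $\rho$. The same argument gives
$$\tau_2(1-\rho^2)=\tau_1 .$$
As $\tau_1\ne0$, the two equations force $\tau_2\ne0$, $\rho\ne1$ and $\rho^2=\rho$. Therefore $\rho=0$.

We have shown that every $x\in J$ lies outside $V_1$ and reaches $d_2$. The first property says that $J$ has rank 1 with root $s_2$. By (R1), every ancestor of $d_2$ in a layer $\ge k_2$ belongs to $V_1$, so $k_1-1<k_2$. Thus (C1) and (C2) hold with $w=s_2$, and Lemma 7 gives (C3). ∎

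## 7. Proof of the theorem

Each destination receives one bit per channel use, so the capacity region lies in $[0,1]^2$. Forwarding along a path achieves $(1,0)$ and $(0,1)$, and time sharing makes the region convex. Proposition 1 and its mirror image give all the stated constraints. This settles row 1, and it remains to achieve the other corners when no node is omniscient.

* **Rows 2 and 3.** Under $T_{12}$, Proposition 1 excludes a diagonal code. By Proposition 8, $T_{12}$ and $T_{21}$ cannot then both hold. So $T_{21}$ fails, and the mirror image of Proposition 9 gives $(\frac12,1)$. Row 3 is symmetric.
* **Row 4.** Proposition 9 and its mirror image give $(1,\frac12)$ and $(\frac12,1)$.
* **Row 5.** Proposition 8 gives $(1,1)$. ∎

The rows are exhaustive and the five regions are distinct. So each row's condition is necessary as well as sufficient for its region.

**All five regions occur.** A single shared relay gives row 1, and two disjoint edges give row 5. For row 2, take this example from [8]:

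| node | $u_1$ | $u_2$ | $u_3$ | $u_4$ | $u_5$ | $u_6$ | $d_1$ | $d_2$ |
|---|---|---|---|---|---|---|---|---|
| parents | $s_1$ | $s_2$ | $s_2$ | $u_1,u_2$ | $u_2$ | $u_1,u_3$ | $u_4$ | $u_5,u_6$ |

No node is omniscient. We have $v_1=u_4$, $v_2=d_2$ and $J=\{u_2\}$. In $G'$ the root of $d_2$ is $u_6$, which is omniscient there. Exchanging the users gives row 3. Adding the edge $s_1\to u_2$ makes $w=u_2$, which blocks user 2, and gives row 4.

**Few nodes need special operations.** As in [8], at most four nodes depart from generic linear coding, apart from rescaling at the terminals. In each diagonal code above, at most two gains are found by solving linear equations. The two-slot code uses one such gain in each slot, the memory of $x$, and the precoding at $s_2$.

## Appendix. Terminology of [8]

In [8], "$y$ covers $d_i$" is written "$\mathcal K(y)$ is an $(s_1,s_2;d_i)$-vertex-cut". Likewise, "$y$ blocks user $i$" is written "$\mathcal K^{s_i}(y)$ is an $(s_i;d_i)$-vertex-cut". Our $v_i$, $J$, $w$ and $G'$ are the $v_i^*$, $\mathcal P^{s_2}(v_1^*)$, $w_{12}$ and $\mathcal G_{12}$ of that paper.

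In place of the rank of $S\subseteq L_k$, $k\ge1$, [8] uses the *rank min-cut*. This is the least rank of the matrix of edges leaving a set $\Omega$ that contains both sources and avoids $S$. It equals 1 or 2, and it agrees with our rank:

* If $S$ has rank 1, then $S^j$ consists of clones for some $j\ge1$. Let the complement of $\Omega$ be $S^j\cup\dots\cup S^k$. The cut matrix is an all-ones block padded with zeros, so it has rank 1.
* Conversely, a cut matrix is block diagonal, with one block for each pair of consecutive layers. If it has rank 1, all edges leaving $\Omega$ enter a single layer $j$. Every path from a source to $S$ must leave $\Omega$ there, so every edge into $S^j$ leaves $\Omega$. The columns indexed by $S^j$ are then nonzero parallel binary vectors, hence equal. So $S^j$ consists of clones.

Consequently our roots are the "primary min-cut nodes" of [8]. Finally, [8] states (C3) for the root of $v_2$ in $G'$. The ancestors of $d_2$ in layer $k_2\ge k_1$ remain clones of $v_2$ in $G'$, so by (R2) this is the root of $d_2$.
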